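\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{\textbf{An exact criterion for the de Sitter far future of a phantom universe with gravitational particle production}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work considers a flat universe containing phantom energy with constant $w<-1$ and a free quantum scalar field of mass $m>0$ and curvature coupling $\xi$. The two interact only through gravity, and the full renormalised stress tensor is kept. It is proved that the semiclassical Einstein equation has solutions that expand forever with regular curvature if and only if $\xi<-\frac{3}{16}(w^2-1)$. Every such solution tends to de Sitter expansion. The final Hubble rate is found explicitly. It is proportional to $m$ and does not depend on the quantum state, Newton's constant or the renormalisation constants. Smooth solutions are constructed that start close to the classical Big Rip solution and remain far below the Planck curvature. The horizon area tends to a constant, while the Wald entropy grows without bound.
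\end{abstract}

\section{Introduction}

The setting is a spatially flat Friedmann--Lema\^itre--Robertson--Walker spacetime,\footnote{The units are $\hbar=c=1$, and $M^2=1/8\pi G$. Dots denote derivatives in cosmic time $t$, and primes derivatives in conformal time $\eta$.}
\begin{equation}
ds^2=-dt^2+a(t)^2d\vec x^{\,2},\qquad H=\dot a/a,\qquad R=6(\dot H+2H^2).
\end{equation}
A conserved fluid with pressure $w\rho$ and constant $w<-1$ has
\begin{equation}
\rho\propto a^{2s},\qquad s=-\tfrac32(1+w)>0 .
\end{equation}
If it is the only source, then $\dot H=sH^2$, and the expansion ends after a finite time in the Big Rip \cite{CKW}.

Dimopoulos \cite{Dim} and Kalntis \cite{Kal} argued that gravitational particle production replaces this singularity by de Sitter expansion. They model the produced particles by a density proportional to $H^4$ and add a term proportional to $H^5$ to the continuity equation. These terms are not derived from a conserved quantum stress tensor. Moreover, the resulting solution reaches its maximal rate with $\dot H=sH_{\max}^2\neq0$, so it joins de Sitter space with a jump in the curvature.

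Calculations in quantum field theory have not confirmed this picture. A de Sitter end state due to the conformal anomaly was suggested in \cite{NO}. However, Carlson et al.\ \cite{Car} proved that with conformally invariant fields and an $R^2$ term, a Big Rip that is removed is replaced by a turnaround. Bates and Anderson \cite{BA} studied massive fields with minimal and conformal coupling on a fixed background, and found no evidence that they remove the singularity.\footnote{For a recent classical mechanism based on inhomogeneities, see \cite{SBW}.} For a massive field with general coupling, the semiclassical equation is nonlocal and of higher order. Its local solvability was proved in \cite{MPS}.

The mechanism used here is due to Dolgov \cite{Dol} and Ford \cite{Ford}: a field with negative curvature coupling is amplified by the expansion and can cancel a cosmological constant. The quantum backreaction of a massive field of this kind was computed perturbatively in \cite{GPT}. The related classical scaling solutions appear in \cite{Ame,HW}. The question addressed below is whether such a field can stop a Big Rip in the exact semiclassical theory, and for which couplings.

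\section{The far future with quantum backreaction}

\subsection{Gravitational particle production and the main result}

The field obeys $(\Box-m^2-\xi R)\chi=0$ with $m>0$. Put
\begin{equation}
\zeta=-\xi,\qquad \kappa=1+6\zeta,\qquad U=m^2-\kappa R/6,\qquad V=a^2U .
\end{equation}
In a homogeneous and isotropic state, let $A_k,B_k,C_k$ be the spectra of $\langle\chi^2\rangle$, $\frac12\langle\{\chi,\dot\chi\}\rangle$ and $\langle\dot\chi^2\rangle$ with respect to $d\nu=k^2dk/2\pi^2$. They form a positive matrix with determinant at least $1/4a^6$. With $\omega_k^2=k^2/a^2+m^2-\zeta R$, they obey
\begin{equation}\label{modes}
\dot A_k=2B_k,\qquad \dot B_k=C_k-3HB_k-\omega_k^2A_k,\qquad \dot C_k=-6HC_k-2\omega_k^2B_k .
\end{equation}
For short wavelengths it is better to use the symmetrised spectra of $X=a\chi$, in variables of the type introduced in \cite{ZS}:
\[
n=k\langle XX\rangle_k+\langle X'X'\rangle_k/k,\qquad z=k\langle XX\rangle_k-\langle X'X'\rangle_k/k+2i\langle XX'\rangle_k .
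\]
With $P=n+\operatorname{Re}z=2ka^2A_k$, these obey
\begin{equation}\label{bloch}
z'=-2ikz-\frac{iV}{k}(z+n),\qquad n'=-\frac Vk\operatorname{Im}z,\qquad P'=2k\operatorname{Im}z .
\end{equation}

To specify the states on $t\ge t_0$, continue $a$ smoothly to a de Sitter past and cut $U$ off smoothly, so that $V=0$ at early times. The solution with $n=1$, $z=0$ at early times is a Hadamard reference state. A state is \emph{admissible} if its spectra differ from the reference ones by functions integrable against $(1+k)^jd\nu$ for every $j$. These are the infrared-finite states of infinite adiabatic order. They are Hadamard and need not be pure.

Measure momenta in units of $m$. Fix a smooth $W$ with $0\le W\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\begin{equation}
(A,B,C)=\int W(k/a)\,(A_k,B_k,C_k)\,d\nu .
\end{equation}
The following standard facts are taken from \cite{BD,MPS}. The renormalised stress tensor is conserved. The renormalised square $\Phi=\langle\chi^2\rangle$ and the trace are
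\begin{align}
\Phi&=A+\frac1{4\pi^2a^2}\int_0^\infty\big(1-W(k/a)\big)\Big[k(P-1)+\frac V{2k}\Big]dk+c_0+c_1R,\label{wick}\\
T_\chi&=-\tfrac12\kappa\,\Box\Phi-m^2\Phi+Q+c_\Box\Box R .
\end{align}
Here $c_0,c_1,c_\Box$ are constants and $Q$ is a polynomial in $H^2$ and $R$. Their values contain the anomaly and the renormalisation freedom, and are left arbitrary. No modes are discarded in \eqref{wick}, since a change of $W$ only shifts $c_0$ and $c_1$. The semiclassical Einstein equation consists of $3M^2H^2=\rho+\rho_\chi$ and the trace equation
\begin{equation}\label{trace}
\tfrac12(\partial_t^2+3H\partial_t)(\kappa\Phi-2c_\Box R)=m^2\Phi+(4+2s)\rho-M^2R-Q .
\end{equation}

An expansion history on $[t_0,\infty)$ is called \emph{regular} if
\begin{equation}
0<\inf H\le\sup H<\infty,\qquad \sup_t\int_t^{t+1}(R^2+\dot R^2)\,dt'<\infty .
\end{equation}
This holds, for example, if $\inf H>0$ and $H,\dot H,\ddot H$ are bounded. It makes $R$ bounded and uniformly H\"older continuous with exponent $\frac12$. A regular history is future complete for timelike and null geodesics. Define
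\begin{equation}\label{main}
\xi_c=-\frac{s(s+3)}{12}=-\frac3{16}(w^2-1),\qquad
\sigma=\max\Big\{s,\frac{2\zeta}{1+4\zeta}\Big\},\qquad
H_\infty^2=\frac{m^2}{12\zeta-\sigma(\sigma+3)} .
\end{equation}

\begin{theorem}\label{rigid}
Suppose that the semiclassical Einstein equation, with $\rho>0$ and an admissible state, has a smooth regular solution. Then $\xi<\xi_c$, and as $t\to\infty$
\[
H\to H_\infty,\qquad \dot H\to0,\qquad \dot\Phi/\Phi\to2\sigma H_\infty .
\]
\end{theorem}

\begin{theorem}\label{exist}
Let $\xi<\xi_c$. Fix $H_0>H_\infty$, a number $\bar\mu>0$, and any admissible state on the spacetime $a=e^{H_0t}$. In this state $\Phi\to\infty$. Let $\ell>0$ be small enough, then let $t_*$ be large enough, and let $0<M^2\le\bar\mu\,\Phi(t_*)$.

Then $e^{H_0t}$ has a smooth regular continuation from $t\le t_*$ which, with the evolved state and a suitable $\rho>0$, solves the semiclassical Einstein equation for all $t\ge t_*+3\ell$. The bounds on $H$ and $R$ do not depend on $t_*$ or $M$.
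\end{theorem}

The stage before $t_*+3\ell$ only prepares the initial data. No classical condensate is needed. As an example of \eqref{main}, $w=-1.1$ gives $\xi_c\simeq-0.039$, and $\xi=-0.1$ then gives $H_\infty\simeq1.17\,m$.

\subsection{Long and short wavelengths}

In this subsection $0<H_1\le H\le H_2$ and $R$ is bounded. The constant $K$, and those implied by $O(\cdot)$ and $\lesssim$, depend only on these bounds, the state at $t_0$, and the parameters other than $M$. Local Sobolev spaces are denoted by $\cH^l$. Put $S=A+C$ and $D=\int W(k/a)(k/a)^2A_k\,d\nu$, and define
\begin{equation}
Lf(t)=\int_0^\infty\big[f(t)-f(t-v)\big]\frac{e^{-v}}v\,dv .
\end{equation}
This operator has symbol $\ln(1+i\omega)$ and maps bounded, uniformly H\"older functions to bounded ones. Logarithmic operators of this kind were isolated in \cite{Hor,MPS}.

\begin{lemma}\label{split}
There is $\gamma\in(0,\frac15]$ such that, with $E=(1+S)^{1-\gamma}$, one has $D=O(E)$ and
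\begin{equation}\label{mom}
\begin{gathered}
\dot A=2B+e_1,\qquad \dot B=C-D-3HB-(m^2-\zeta R)A+e_2,\\
\dot C=-6HC-2(m^2-\zeta R)B+O(E),
\end{gathered}
\end{equation}
where $e_1,e_2=O(1)$. Moreover, for a constant $c_2$,
\begin{equation}\label{dec}
\Phi=A-\frac{\kappa}{48\pi^2}LR+c_2R+\Psi,\qquad \Psi,\dot\Psi=O(1).
\end{equation}
If $R\in\cH^l$ for an integer $l\ge1$, then $\Psi\in\cH^{l+1}$.
\end{lemma}

\begin{proof}
One has $|V|\lesssim a^2$ and $\int_{-\infty}^\eta|V|\,d\eta\lesssim a$. Iterate \eqref{bloch} for the reference state. The term of order $j$ in $V$ is a combination, with coefficients of total size at most $K^j$, of integrals
\begin{equation}\label{dyson}
k^{-j}\int_{\eta=\eta_0>\eta_1>\dots>\eta_j}e^{-2ikd}\,V(\eta_1)\cdots V(\eta_j),\qquad d=\sum_{i=1}^j\epsilon_i(\eta_{i-1}-\eta_i),
\end{equation}
where $\epsilon_i\in\{0,\pm1\}$ and $\epsilon_j\ne0$. It is therefore $O((Ka/k)^j/j!)$. In the same way, the propagator of \eqref{bloch} is bounded while $k\ge a$.

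\emph{Long wavelengths.} It follows that the modes with $1\le k/a\le2$ contribute $O(1)$ to $\int(A_k+C_k)d\nu$. This bounds the terms in which $\partial_t$ acts on $W$, among them $e_1$ and $e_2$. Once $k/a\le2$, the coefficients of \eqref{modes} are bounded, so a mode grows at most like a fixed power of $a$. Hence the modes with $\varepsilon\le k/a\le2$ contribute $O(\varepsilon^{-N})$ for some $N$, and
\[
\int W(k/a)\,(k/a)^2(A_k+C_k)\,d\nu\le\varepsilon^2S+K\varepsilon^{-N}.
\]
The choice $\varepsilon=(1+S)^{-1/(N+2)}$ gives the bound on $D$. Integrating \eqref{modes} then gives \eqref{mom}.

\emph{Short wavelengths, orders $j\ge2$.} Oscillatory $k$-integrals are taken with a convergence factor, which is removed at the end. The functions
\[
I_l(x)=\int_0^\infty(1-W(k))\,k^{-l}e^{-2ikx}dk,\qquad l=0,1,
\]
decay rapidly with their derivatives at large $|x|$. Near zero, $I_0=O(1/|x|)$ and $I_1=O(|\ln|x||)$.

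The integrand of $\Phi$ is $kP/a^2$, and that of $\dot\Phi$ is $2k^2\operatorname{Im}z/a^3$. The further terms from differentiating $a^{-2}$ and $W$ are estimated like $\Phi$. The orders $j\ge3$ in $\Phi$ and $j\ge4$ in $\dot\Phi$ converge absolutely and have bounded sums.

The orders $j=2$ in $\Phi$ and $j=3$ in $\dot\Phi$ have the kernel $I_1(ad)$. Since $\epsilon_j\neq0$, one can integrate it over $\eta_j$ first, which gives $O(a^2\cdot a^{-1})$. The other integrations give $O(a^{j-1})$, so both terms are bounded.

For $j=2$ in $\dot\Phi$ one has $d=\eta-\eta_2$, and the kernel is $aI_0(ad)$. The $\eta_1$ integration supplies a factor $d$, so this term is $O(\int|xI_0(x)|dx)=O(1)$.

\emph{First order.} An integration by parts gives
\[
kP^{(1)}+\frac V{2k}=\frac1{2k}\int_0^\infty\cos(2kd)\,V'(\eta-d)\,\mathrm dd .
\]
The contribution to $8\pi^2\Phi$ is thus $a^{-2}\int_0^\infty J(ad)V'(\eta-d)\,\mathrm dd$, where $J=\operatorname{Re}I_1$ and $J(x)+\ln x$ is smooth on $[0,\infty)$. Pass to cosmic time, with $x=a(t)\int_{t-v}^tdt'/a(t')$, and integrate by parts. The result is
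\begin{equation}\label{lin}
LU+\mathrm{const}\cdot U+\int_0^\infty\frac{e^{-v}-F(t,v)}v\,U(t-v)\,dv,\qquad F=-vJ'(x)\frac{a(t-v)}{a(t)} .
\end{equation}
Here $F(t,0)=1$. The function $F$ and its derivatives up to second order are bounded and decay exponentially in $v$. So the last integral is bounded. Its time derivative is bounded too, because the derivative can be moved onto the kernel.

The difference between the given state and the reference state decays rapidly in $k$, and only adds a term with the properties claimed for $\Psi$. This proves \eqref{dec}.

\emph{Regularity.} If $R\in\cH^l$, then $V\in\cH^l$, while $a$ and each mode lie in $\cH^{l+2}$. On a compact interval, replace $W(k/a)$ in the orders $j\ge2$ by a time-independent cutoff. The change is an integral over a bounded range of $k$ and lies in $\cH^{l+2}$. The $\eta$-derivative of each order is then an integral of products of translates of $V$ against an integrable kernel. It lies in the algebra $\cH^l$, and the factor $1/j!$ makes the series converge there. The derivative of the last term in \eqref{lin} contains $U$ and at most two derivatives of $F$, so it also lies in $\cH^l$.
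\end{proof}

\subsection{Reduced equations and a monotone function}

For $\kappa\ne0$ the constant $c_\Box$ can be absorbed in $c_1$, with a change of $Q$. Assume that this has been done and that the history is regular, so that $\Phi-A=O(1)$. Define
\begin{align}
\Theta&=\dot\Phi-2B=\partial_t(\Phi-A)+e_1,\\
\cT&=(M^2+\kappa\zeta A)R+\kappa(C-D)-(\kappa+1)m^2A-(4+2s)\rho,\\
\cE&=3(M^2+\zeta A)H^2+6\zeta HB-\tfrac12C-\tfrac12m^2A-\rho .
\end{align}
By \eqref{mom}, the trace equation is equivalent to
\begin{equation}\label{trace2}
\cT+\tfrac12\kappa(\partial_t+3H)\Theta=\mathcal N,\qquad \mathcal N=m^2(\Phi-A)-Q-\kappa e_2=O(1).
\end{equation}
Whether or not this equation holds, \eqref{mom} gives
\begin{equation}\label{ids}
(\partial_t+4H)\cE=H\cT+O(E),\qquad (\partial_t+6H)(AC-B^2)=O((1+S)E).
\end{equation}

Introduce the ratios
\[
p=B/A,\qquad q=\rho/A,\qquad \mu=M^2/A,\qquad r=C/A-p^2,\qquad e=\cE/A .
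\]
When $A$ is large and $C\lesssim A$, they satisfy
\begin{align}
\dot p&=r-p^2-3Hp-m^2+\zeta R+O(A^{-\gamma}),\label{kg}\\
\kappa\dot p&=m^2+(4+2s)q-\kappa p(2p+3H)-\mu R+\cT/A+O(A^{-\gamma}),\label{pdot}\\
\dot q/q&=2(sH-p)+O(1/A),\qquad \dot\mu/\mu=-2p+O(1/A),\label{qdot}\\
6(\mu+\zeta)H^2&+12\zeta Hp=p^2+m^2+2q+r+2e .\label{con}
\end{align}

Now let $\zeta>0$, and put
\[
\beta=\frac\kappa{6\zeta}>1,\qquad \Omega=\frac q{3\zeta},\qquad Y=\Big(\beta p^2+\frac{m^2}{6\zeta}+\Omega\Big)^{1/2}.
\]
If $\mu$, $r$, $e$, $\cT/A$ and $A^{-\gamma}$ are dropped, \eqref{con} reads $(H+p)^2=Y^2$. Since $H>0$ and $Y>|p|$, it gives $H=Y-p$. What remains is the planar system
\begin{equation}\label{plane}
\beta\dot p=Y^2-3\beta pY+(1+s)\Omega,\qquad \dot\Omega=2\Omega\big(sY-(1+s)p\big),
\end{equation}
for which $\dot Y=pY-3\beta p^2+s\Omega$. Let
\[
u=\frac\sigma{1+\sigma}=\max\Big\{\frac s{1+s},\frac1{3\beta}\Big\},\qquad \Delta=1-\beta u^2-\frac{3\beta u-1}{1+s}.
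\]
For either value of $u$, substitution gives
\begin{equation}\label{Delta}
6\zeta\Delta=(1-u)^2\big[12\zeta-\sigma(\sigma+3)\big].
\end{equation}
If $u=1/3\beta$, then $\Delta=1-1/9\beta>0$ and $\sigma\geq s$. Otherwise $\sigma=s$. In both cases, therefore, $\Delta>0$ exactly when $\xi<\xi_c$. Also, $\Delta>0$ implies $\beta u^2<1$.

When $\beta u^2<1$, define\footnote{Monotone functions of this form are familiar in Hamiltonian cosmology \cite{HU}.}
\begin{equation}
\theta=\frac{3\beta u-1}{(1+s)(1-\beta u^2)}\ge0,\qquad Z=\ln(Y-\beta up)-\tfrac12\theta\ln\Omega .
\end{equation}
Note that $1-\theta=\Delta/(1-\beta u^2)$, and that $Y-\beta up\ge(1-\sqrt\beta\,u)Y>0$. Along \eqref{plane},
\[
\partial_t(Y-\beta up)=(p-uY)(Y-3\beta p)-\big((1+s)u-s\big)\Omega,\qquad
\frac{\theta\dot\Omega}{2\Omega}=-\theta(1+s)(p-uY).
\]
The second identity holds because $\theta=0$ unless $u=s/(1+s)$. Together they give
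\begin{equation}\label{mono}
(Y-\beta up)\dot Z=-\frac{\beta(3-u)}{1-\beta u^2}(p-uY)^2-\big((1+s)u-s\big)\Omega\le0 .
\end{equation}

\subsection{The only regular future is de Sitter expansion}

This subsection proves Theorem \ref{rigid}. Here the constants may depend on the solution.

\emph{The field must grow.} By \eqref{dec}, $\Phi=A+O(1)$ is bounded below. The right side of \eqref{trace} therefore exceeds $\rho$ at late times. Multiply by $a^3$ and integrate, then integrate once more. Since $H$ is bounded, both $\kappa\Phi-2c_\Box R$ and its derivative eventually exceed a positive multiple of $\rho$. As $A\ge0$ and $\rho\to\infty$, this forces $\kappa>0$.

Absorb $c_\Box$ as above. Then $\Phi$ is eventually increasing and $\Phi\gtrsim\rho$, so $1/A$ decays exponentially. Dividing \eqref{trace} by $\Phi$ gives a Riccati equation for the positive function $\dot\Phi/\Phi$, with bounded coefficients and a negative quadratic term. Hence $\dot\Phi/\Phi$ and its derivative are bounded.

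\emph{The errors decay.} By \eqref{mom}, $|\dot S|\lesssim1+S$. Thus $1+S$, like $A$, changes by a bounded factor over a unit interval. Average the equation for $\dot B$ against a fixed smooth bump, and use $|B|\le\sqrt{AC}$. This gives $S\lesssim A+\sqrt{AS}+E$, and so $S\lesssim A$.

Next average \eqref{trace2} against a bump of unit mass and width $h\le1$. Since $\Phi-A$ and $e_1$ are bounded, two integrations by parts show that the average of $\cT$ is $O(h^{-2})$. Across the bump, $\cT$ varies by $O(Ah^{1/2})$. Taking $h=A^{-2/5}$ gives $\cT=O(A^{4/5})$.

Now integrate \eqref{ids}, using that $A$ is comparable to an increasing function. It follows that $r$, $e$, $\mu$ and $\cT/A$ are all $O(A^{-\gamma})$, and so decay exponentially.

\emph{The coupling is negative.} By \eqref{con}, $6\zeta H(H+2p)\ge m^2+o(1)$. This is impossible for $\zeta=0$. For $\zeta<0$ it gives $p<-H/2$, which contradicts $A\to\infty$. Hence $\zeta>0$. The bounded functions $p$ and $\Omega$ then solve \eqref{plane}, with exponentially small errors in $\dot p$ and $\dot\Omega/\Omega$.

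\emph{Convergence.} Suppose that $\beta u^2\ge1$. Then $u=s/(1+s)$. Also $uY-p\ge Y/\sqrt\beta-p$, which has a positive lower bound because $Y$ is bounded and $Y^2-\beta p^2\ge m^2/6\zeta$. So $\Omega$ grows without bound, a contradiction.

Hence $\beta u^2<1$ and $Z$ is defined. It is bounded below, and its derivatives with respect to $p$ and $\ln\Omega$ are bounded. By \eqref{mono}, $\int^\infty(p-uY)^2dt<\infty$. The derivative of $p-uY$ is uniformly continuous up to a term $o(1)$. By Barbalat's lemma, $p-uY$ and its derivative tend to zero. By \eqref{plane}, this means
\[
(1-3\beta u)(1-\beta u^2)Y^2+(1+s-s\beta u)\,\Omega\to0 .
\]
For either value of $u$ it follows that $\Omega/Y^2\to(3\beta u-1)/(1+s)$. The definition of $Y$ then gives $m^2/(6\zeta Y^2)\to\Delta$. Since $Y$ is bounded, $\Delta>0$, that is, $\xi<\xi_c$.

Finally $H-(1-u)Y\to0$, so \eqref{Delta} gives $H\to H_\infty$ and $p\to\sigma H_\infty$. The limits of $\dot H$ and $\dot\Phi/\Phi$ follow from their uniform continuity and $\Phi/A\to1$. \qed

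\medskip
Only the trace equation was used. The theorem is therefore unchanged if radiation, dust or massless conformally invariant fields are added.

\subsection{Construction of solutions without a Big Rip}

This subsection proves Theorem \ref{exist}. The curvature is written as a long-wavelength value plus a correction $y$. The higher-derivative terms give an elliptic equation in time for $y$, and taking its bounded solution excludes runaway behaviour.

\paragraph{The initial data.} Define $\sigma_0>\sigma$ by $\sigma_0(\sigma_0+3)=12\zeta-m^2/H_0^2$, and put $p_0=\sigma_0H_0$. On $a=e^{H_0t}$, each mode is a combination of solutions that behave like $a^{\sigma_0}$ and $a^{-3-\sigma_0}$. By the uncertainty relation, the coefficient of the first has positive variance. Fatou's lemma gives $A\to\infty$.

The quantity $\Pi=C-2p_0B+p_0^2A\ge0$ obeys
\[
\dot\Pi=-(6H_0+2p_0)\Pi+O(E),\qquad (B-p_0A)^2\le A\Pi .
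\]
So $\Pi(t)\lesssim\sup_{t'\le t}(1+A(t'))^{1-\gamma}$. Whenever $A$ attains a large record value, therefore, $\dot A>0$. Hence $A$ is eventually increasing, $p\to p_0$ and $r\to0$.

Normalise $\rho$ by the condition $e(t_*)=-j$, where $j$ is a parameter with $|j|\le j_0$. By \eqref{con},
\begin{equation}\label{q0}
q(t_*)=3\mu H_0^2+q_0+j+o(1),\qquad q_0=\tfrac32H_0^2\big[(1+4\zeta)\sigma_0-2\zeta\big]>0 .
\end{equation}
Take $j_0<q_0/2$.

\paragraph{Evolution with a prescribed correction.} Let $\mathcal Y$ be the set of real functions on $\mathbb R$ with
\[
\sup_t\int_t^{t+1}(y^2+\dot y^2)\,dt'\le1,\qquad |y(t)|\le\varepsilon e^{-\delta(t-t_*)}\quad\text{for }t\ge t_* ,
\]
where $\delta>0$ is fixed below. Let $h_1$ rise smoothly from $0$ to $1$ on $[t_*,t_*+\ell]$, and let $h_2$ do so on $[t_*+2\ell,t_*+3\ell]$. Let $R_{\rm cl}$ be the value of $R$ for which $\cT=0$. Given $y\in\mathcal Y$ and $j$, evolve the metric and the modes with
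\begin{equation}\label{causal}
R=12(1-h_1)H_0^2+h_1(R_{\rm cl}+y).
\end{equation}
Only a bounded range of $k$ enters on a bounded time interval, so this is a locally Lipschitz differential equation in a Banach space. For $t\ge t_*+\ell$ it gives $\cT=(M^2+\kappa\zeta A)y$.

The claim is that the solution is global and satisfies
\begin{equation}\label{boot}
H_1\le H\le H_2,\qquad p/H\ge x_1>0,\qquad |R|+C/A\le K_1 ,
\end{equation}
with constants that depend only on $m,w,\xi,H_0$ and $\bar\mu$. Assume these bounds, each weakened by a factor $2$. Call a quantity \emph{small} if it tends to zero as $j_0,\ell,\varepsilon\to0$ and $t_*\to\infty$. Then $A$ grows exponentially. By \eqref{ids}, the quantities $r$, $e$, $A^{-\gamma}$ and $\cT/A$ are small in $L^1(t_*,\infty)$. They are also uniformly small, except that $\cT/A$ is only bounded on $[t_*,t_*+\ell]$. Across that interval $H,p,q,\mu$ change by a small amount. The bounds are now recovered in three steps, in which the implied constants do not depend on $H_1,H_2,x_1,K_1$.

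(i) The ratio $\mu$ decreases, so $\mu\le2\bar\mu$. Equation \eqref{con} then gives $p,m,\sqrt q\lesssim H$. This fixes $H_1$. It also shows that $R$ and $C/A$ are $O(H^2)$, and that $Y$ is comparable to $H$.

(ii) Since $m^2<12\zeta H_0^2$, \eqref{q0} gives $m^2\mu\le4\zeta q$ at $t_*$. This persists, because $q/\mu=\rho/M^2$ increases. For $t\ge t_*+\ell$, up to small terms,
\[
(\mu+\kappa\zeta)(\zeta R-m^2)=\zeta(4+2s)q-m^2\mu+\zeta m^2-\kappa\zeta p^2\ge\zeta(2sq+m^2-\kappa p^2).
\]
By \eqref{con}, the right side exceeds a positive multiple of $H^2$ when $p/H$ is close to zero. By \eqref{kg}, up to small terms, $\partial_t(p/H)=(\zeta R-m^2)/H+O(p)$. So $p/H$ cannot fall below some $x_1\in(0,\sigma_0/2)$.

(iii) The terms containing $\mu$ change $\dot p$ in \eqref{plane} by $O(\mu H^2)$, and $\dot\Omega/\Omega$ by $O(\mu H)$. Also $\partial Z/\partial p=O(1/H)$ and $\partial Z/\partial\ln\Omega=O(1)$. Hence \eqref{mono} bounds $\dot Z$ above by $O(\mu H)$ plus a term that is small in $L^1$. By (ii) and \eqref{qdot}, $\int\mu H\,dt\le2\bar\mu/x_1$. So $Z$ is bounded above. Since $Z\ge(1-\theta)\ln Y-\mathrm{const}$ and $\theta<1$, this bounds $Y$ and fixes $H_2$ and $K_1$.

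This proves \eqref{boot}. In particular $\dot A/A\ge x_1H_1$. Set $\delta=x_1H_1/4$.

The derivative $\dot R_{\rm cl}$ is an affine function of $R$. Its coefficients are built from $H$, $q$, $\mu$ and ratios of long-wavelength moments, so they are bounded and Lipschitz. Hence the history is regular and $\dot R_{\rm cl}$ is uniformly H\"older. These bounds depend on $\ell$, but not on $t_*$, $M$, $y$ or $j$.

\paragraph{The equation for the correction.} By \eqref{dec},
\[
\Theta=-\frac\kappa{48\pi^2}L_c\dot R+\dot\Psi+e_1,\qquad L_c=L+\mathrm{const}.
\]
For $t\ge t_*+\ell$, equation \eqref{trace2} therefore reads $\cA y-\partial_tL_c\partial_ty=f$, where
\begin{align*}
\cA&=96\pi^2(M^2+\kappa\zeta A)/\kappa^2,\\
f&=\partial_tL_c\partial_t(R-y)+3HL_c\dot R+\frac{96\pi^2}{\kappa^2}\Big[\mathcal N-\frac\kappa2(\partial_t+3H)(\dot\Psi+e_1)\Big].
\end{align*}
Near the support of $h_2$ one has $R-y=R_{\rm cl}$. Also $HL_c\dot R=\partial_t(HL_cR)-\dot HL_cR$. It follows that $h_2f=\partial_tf_1+f_0$, with $f_0$ and $f_1$ bounded uniformly in $t_*,M,y,j$. Replace $\cA$ by $(1-h_1)\cA(t_*)+h_1\cA$, and consider on the whole line
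\begin{equation}\label{ell}
\cA\tilde y-\partial_tL_c\partial_t\tilde y=h_2f .
\end{equation}

Use the norm
\[
\|g\|_*^2=\int\cA|g|^2dt+\int\omega^2\ln(2+|\omega|)\,|\hat g|^2d\omega .
\]
After conjugation by $e^{\lambda t}$ with $|\lambda|\le\frac14$, the second operator in \eqref{ell} has symbol
\[
-(i\omega-\lambda)^2\big[\ln(1+i\omega-\lambda)+\mathrm{const}\big].
\]
Its modulus is $O(1+\omega^2\ln(2+|\omega|))$, and its real part is at least $\frac12\omega^2\ln(2+|\omega|)-K$. Since $\cA\gtrsim A(t_*)$ is large, the conjugated operators are uniformly coercive. The Lax--Milgram theorem inverts them.

The inverses are holomorphic in $\lambda$, and for imaginary $\lambda$ they are conjugate to the inverse at $\lambda=0$. By analytic continuation, as in \cite{CT}, a source supported near $t_1$ gives a solution that decays like $e^{-|t-t_1|/4}$ in the local norm $\|\cdot\|_*$. Summing over a partition of unity gives a solution of \eqref{ell} whose local norms are uniformly bounded. It is unique in this class, by pairing with the decaying solutions of the adjoint equation.

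Split the frequencies at $|\omega|=A(t_*)^{1/4}$. The local bound then gives
\[
\int_t^{t+1}\cA\tilde y^2\,dt'\lesssim1,\qquad \int_t^{t+1}\dot{\tilde y}^2\,dt'\lesssim\frac1{\ln A(t_*)} .
\]
By interpolation, $|\tilde y(t)|\lesssim A(t)^{-1/4}\le A(t_*)^{-1/4}e^{-\delta(t-t_*)}$ for $t\ge t_*$. So $\tilde y\in\mathcal Y$ when $t_*$ is large.

\paragraph{The Friedmann equation.} Let $\cF=3M^2H^2-\rho-\rho_\chi$, where $\rho_\chi$ is obtained from its value at $t_0$ by conservation. Then
\begin{equation}\label{F}
(\partial_t+4H)\cF=H\big[\cT+\tfrac12\kappa(\partial_t+3H)\Theta-\mathcal N\big].
\end{equation}
Fix a smooth bump $b\ge0$ of unit mass in $(t_*+1,t_*+2)$, and put $\bar\cF=A(t_*)^{-1}\int b\,\cF\,dt$.

Subtract the first identity in \eqref{ids} from \eqref{F} and integrate from $t_0$. Moving the two derivatives off the bounded function $\Phi-A$ shows that $\int b(\cF-\cE)\,dt=O(A(t_*)^{1-\gamma})$. Integrating the identity for $\cE$ from $t_*$ then gives
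\[
\bar\cF=-j\int b\,\frac{a(t_*)^4}{a^4}\,dt+O\big(\ell+\varepsilon+A(t_*)^{-\gamma}\big).
\]
Choose first $j_0$, then $\ell$ and $\varepsilon$, and last $t_*$. Then $\bar\cF$ has the sign of $-j$ at $j=\pm j_0$. Let $\tilde j$ be the point of $[-j_0,j_0]$ nearest to $j+\bar\cF$.

\paragraph{The fixed point.} The set $\mathcal Y\times[-j_0,j_0]$ is convex, and compact for locally uniform convergence. If the inputs $(y,j)$ converge, then $H$, $R$ and the modes converge locally uniformly, with $R$ bounded in $\cH^1$. By dominated convergence in the proof of Lemma \ref{split}, so does $\Phi$. Hence $h_2f$ converges as a distribution, and $\bar\cF$ converges. Uniqueness in \eqref{ell} now shows that the map $(y,j)\mapsto(\tilde y,\tilde j)$ is continuous.

The Schauder--Tychonoff theorem gives a fixed point. There the trace equation holds for $t\ge t_*+3\ell$, so $a^4\cF$ is constant by \eqref{F}. The signs at $j=\pm j_0$ force $\bar\cF=0$. Thus the Friedmann equation holds too.

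It remains to prove smoothness. Suppose that $y,R\in\cH^l$ with $l\ge1$. Then $R_{\rm cl}$, $e_1$, $e_2$ and $\Psi$ lie in $\cH^{l+1}$. The operator $L$ loses less than half a derivative, and its kernel is smooth off the diagonal. So $h_2f\in\cH^{l-3/2}$, and \eqref{ell} gives $y\in\cH^{l+1/2}$.

Then $R\in\cH^{l+1/2}$ and $R_{\rm cl}\in\cH^{l+3/2}$. This gives $h_2f\in\cH^{l-1}$, and so $y,R\in\cH^{l+1}$. By induction the metric is smooth. The state remains Hadamard, since this property propagates from a Cauchy surface \cite{FSW}. \qed

\medskip
In particular, take $M^2=\bar\mu\,\Phi(t_*)$ with $\bar\mu$ large. At $t=t_*+3\ell$, equations \eqref{q0} and \eqref{causal} give, up to small terms,
\begin{equation}
\frac\rho{3M^2H^2}=1+O(1/\bar\mu),\qquad \frac{\dot H}{H^2}=s+O(1/\bar\mu).
\end{equation}
These solutions therefore start phantom dominated, and as close as desired to the classical Big Rip solution. Increasing $t_*$ increases $M$ and leaves the bounds \eqref{boot} unchanged. So $H/M$ and $R/M^2$ can be made arbitrarily small at all times.

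\subsection{Horizon entropy of the final state}

On every regular solution, the entropy given by the horizon area has the finite limit
\begin{equation}
S_H=\frac{8\pi^2M^2}{H^2}\longrightarrow\frac{8\pi^2M^2}{m^2}\big[12\zeta-\sigma(\sigma+3)\big].
\end{equation}
The total density $\rho+\rho_\chi=3M^2H^2$ also has a finite limit. Both features were anticipated in \cite{Kal}, but the mechanism is different. The phantom density keeps growing, and the amplified field cancels it, so that $\rho_\chi/\rho\to-1$. At the same time the effective squared Planck mass $M^2+\zeta\Phi$ diverges.

For a field coupled to curvature, the horizon entropy is given by Wald's formula \cite{Wald}. Evaluating it with $\Phi$ and using Theorem \ref{rigid} gives
\begin{equation}
S_W=\frac{8\pi^2(M^2+\zeta\Phi)}{H^2},\qquad \frac{\dot S_W}{S_W}\longrightarrow2\sigma H_\infty>0 .
\end{equation}
This entropy is eventually increasing, and it is unbounded.

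\subsection{Can the evolution be cyclic?}

It was suggested in \cite{Dim,Kal} that the final de Sitter stage could decay and begin a new cycle. By Theorem \ref{rigid}, no regular solution of the present system has a nonconstant periodic Hubble rate, and the final stage never ends. A cycle of that kind needs a further ingredient, such as a direct decay of the phantom fluid.

\section{Conclusions}

The backreaction of a free massive scalar field on a phantom universe has been treated without truncating the stress tensor or reducing the order of the equations. A regular, eternally expanding future exists exactly when $\xi<-\frac3{16}(w^2-1)$, and it is always de Sitter expansion at the rate \eqref{main}. Gravitational particle production can thus avert the Big Rip far below the Planck scale. Minimally and conformally coupled fields cannot produce such a future, in any admissible state.

The results have three limits. First, they concern homogeneous and isotropic solutions, and possible instabilities of the phantom fluid are set aside, as in \cite{Kal}. Second, they do not say that all initial data lead to a regular future. The higher-derivative equation is known to have runaway modes \cite{Hor,GMMPS}, and Theorem \ref{exist} starts from a state that has already been amplified on a prescribed background. Third, for $\xi\ge\xi_c$ they exclude a regular future but do not decide what takes its place.

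\end{document}
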